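\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\title{Pairing algebraic numbers in the unit disk with roots of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pritsker solved a problem of Schur by showing that the zeros of integer polynomials become equidistributed on the unit circle, provided that they are simple, they lie in the closed unit disk, and the leading coefficients grow subexponentially. We prove this theorem by estimating a single determinant, without potential theory or Fourier analysis. The largest term of the determinant pairs the zeros with the roots of unity, at a small mean square distance.

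\medskip
\noindent{\bf R\'esum\'e.} Pritsker a r\'esolu un probl\`eme de Schur en \'etablissant l'\'equir\'epartition des z\'eros de polyn\^omes \`a coefficients entiers, lorsque ces z\'eros sont simples et situ\'es dans le disque unit\'e ferm\'e, et que les coefficients dominants croissent sous-exponentiellement. Nous d\'emontrons ce th\'eor\`eme \`a l'aide d'un seul d\'eterminant, dont le plus grand terme apparie les z\'eros aux racines de l'unit\'e.
\end{abstract}

\section{Schur's problem and pairing of zeros}

Write $D$ for the closed unit disk and $\T$ for its boundary. Following \cite{Pr}, we say that $P_n(z)=a_n\prod_{k=1}^n(z-\alpha_k)$ belongs to $\Z_n^1(D)$ when its coefficients are integers and its zeros are distinct points of $D$. Put $\tau_n:=\frac1n\sum_{k=1}^n\delta_{\alpha_k}$, and let $\mu$ be the uniform probability measure on $\T$. For such polynomials with bounded $a_n$, Schur \cite[\S 8]{Sch} obtained the bound $1-\sqrt e/2$ for the upper limit of $|s_n|$, where $s_n:=\frac1n\sum_{k=1}^n\alpha_k$. In fact $s_n\to0$, as one sees by integrating the function $z$ in the main theorem of Pritsker's note \cite[Theorem 1.1]{Pr}.

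\begin{theorem}[Pritsker]\label{main}
Suppose that $P_n\in\Z_n^1(D)$ for $n\in\N$, and that $|a_n|^{1/n}\to1$. Then $\int\phi\,d\tau_n\to\int\phi\,d\mu$ for every $\phi\in C(D)$.
\end{theorem}

There are two standard approaches to results of this kind. The one taken in \cite{Pr}, and also in \cite{Ru}, passes to a weak limit of $\tau_n$, bounds its logarithmic energy by truncating the kernel, and invokes the uniqueness of the equilibrium measure. One may replace the last step by a Fourier expansion of the logarithmic kernel, which controls the power sums of the zeros. It then remains to show that the zeros approach $\T$, and to apply Weyl's criterion. The other approach is due to Mignotte \cite{Mi}. It uses Siegel's lemma to find a multiple of $P_n$ with small coefficients, to which the Erd\H{o}s--Tur\'an inequality \cite{ET} applies. See \cite{AP} for its history, and \cite{So,CD} for short Fourier analytic treatments.

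Our proof needs none of these tools. It uses the Vandermonde determinant, the binomial theorem and the parallelogram law to place the zeros next to the $n$th roots of unity. Theorem \ref{main} then reduces to the convergence of Riemann sums. Throughout, $\omega:=e^{2\pi i/n}$.

\begin{theorem}\label{pair}
Let $P_n\in\Z_n^1(D)$, and let $N$ be an integer with $1\le N<n$. The zeros of $P_n$ can be numbered so that
\begin{equation}\label{eq:pair}
\frac1n\sum_{k=1}^n|\alpha_k-\omega^k|^2\le\frac{8\log(n^2|a_n|)}{N}+\frac{12N}{n}.
\end{equation}
\end{theorem}

The arithmetic input, that a nonzero discriminant has modulus at least $1$, goes back to Schur \cite{Sch}. Rewriting a Vandermonde determinant in another polynomial basis, and then bounding the terms of its expansion, is familiar from Fekete's work on the transfinite diameter \cite{Fe}. Our basis consists of the rotations of one kernel of de la Vall\'ee Poussin type. Localized kernels were used by Lev and Ortega-Cerd\`a \cite{LO} to bound the transport distance from Fekete points to their limiting measure. We have not found the present way of extracting a pairing from a determinant in the literature.

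The restriction of the zeros to $D$ is easily removed. In terms of the Mahler measure $M(P_n):=|a_n|\prod_{k=1}^n\max(1,|\alpha_k|)$, the same determinant gives the one-dimensional case of Bilu's theorem \cite{Bi}.

\begin{corollary}\label{bilu}
Let $P_n\in\Z[z]$ have degree $n$ and simple zeros, and suppose that $M(P_n)^{1/n}\to1$. Then $\int\phi\,d\tau_n\to\int\phi\,d\mu$ for every bounded $\phi\in C(\C)$.
\end{corollary}

We turn to rates of convergence. For bounded $a_n$, the choice $N=\lfloor\sqrt{n\log n}\rfloor$ in \eqref{eq:pair} gives only $s_n=O\big((\log n/n)^{1/4}\big)$. The exponent $1/2$ comes from a second result of Pritsker \cite[Theorem 1.5]{Pr}, which is related to the work of Favre and Rivera-Letelier \cite{FR}. It is stated in \cite{Pr} for $n\ge55$, with $2R+1$ in place of $\sqrt3R+1$ below.

\begin{theorem}\label{rate}
Let $P_n\in\Z[z]$ have degree $n\ge2$ and simple zeros. If $\phi:\C\to\R$ has Lipschitz constant $A$ and vanishes for $|z|>R$, then
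\[
\left|\int\phi\,d\tau_n-\int\phi\,d\mu\right|\le A(\sqrt3R+1)\sqrt{\frac{\log\max(n,M(P_n))}{n}}.
\]
\end{theorem}

This estimate plays no part in the proof of Theorem \ref{main}, and the method we use for it is Pritsker's. We include a shortened proof, in which one integration in polar coordinates replaces the jump formula for potentials, Green's identity, and the cited relation between energy and the Dirichlet integral.

\section{Proofs}

\noindent{\em Proof of Theorems \ref{main} and \ref{pair}.}
Consider the polynomial
\[
K(z):=\left(\frac{1+z}{2}\right)^N\left(1+z+\dots+z^{n-N-1}\right)=\sum_{m=0}^{n-1}c_mz^m.
\]
Each $2^Nc_m$ is a nonempty sum of binomial coefficients $\binom Ni$, and all of $i=0,\dots,N$ occur when $N\le m<n-N$. Hence every $c_m$ is at least $2^{-N}$, and at most $2N$ of them differ from $1$. Also, $|1+z|^2\le4-|1-z|^2$ on $D$ by the parallelogram law. Therefore
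\begin{equation}\label{eq:K}
\prod_{m=0}^{n-1}c_m\ge4^{-N^2}\qquad\text{and}\qquad |K(z)|\le n\,e^{-N|1-z|^2/8},\quad z\in D.
\end{equation}

The discriminant $a_n^{2n-2}\prod_{j<k}(\alpha_j-\alpha_k)^2$ is a nonzero integer, so the Vandermonde determinant of the zeros has modulus at least $|a_n|^{1-n}$. Applied to $z^n-1$, this shows that the Vandermonde determinant of the $n$th roots of unity has modulus at least $1$. Since $K(\alpha_k\omega^{-j})=\sum_m\alpha_k^m\,c_m\,\omega^{-jm}$, the matrix with these entries is the product of the two Vandermonde matrices, with ${\rm diag}(c_m)$ between them. Thus
\[
\left|\det\big(K(\alpha_k\omega^{-j})\big)_{k,j=1}^n\right|\ge4^{-N^2}|a_n|^{1-n}.
\]
Number the zeros so that, among the $n!$ terms of this determinant, the diagonal one has the largest modulus. Then \eqref{eq:K} gives
\begin{equation}\label{eq:diag}
4^{-N^2}|a_n|^{1-n}\le n!\prod_{k=1}^n|K(\alpha_k\omega^{-k})|\le n^{2n}\exp\left(-\frac N8\sum_{k=1}^n|\alpha_k-\omega^k|^2\right).
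\end{equation}
Taking logarithms, we obtain \eqref{eq:pair}, because $8\log4<12$.

Now suppose that $|a_n|^{1/n}\to1$, and number the zeros of each $P_n$ so as to minimize the left side of \eqref{eq:pair}. The choice $N=\lfloor\varepsilon n\rfloor$, $0<\varepsilon<1$, shows that its upper limit is at most $12\varepsilon$. Hence it tends to $0$. Given $\phi\in C(D)$ and $\eta>0$, uniform continuity provides $C$ such that $|\phi(z)-\phi(w)|\le\eta+C|z-w|^2$ for $z,w\in D$. It follows that $\int\phi\,d\tau_n-\frac1n\sum_k\phi(\omega^k)\to0$, and the Riemann sums $\frac1n\sum_k\phi(\omega^k)$ converge to $\int\phi\,d\mu$. \hfill$\square$

\medskip
\noindent{\em Proof of Corollary \ref{bilu}.}
Put $d(z,w):=|z-w|/\max(1,|z|)$ for $z\in\C$ and $w\in\T$. Since $K(z)=z^{n-1}K(1/z)$, the second inequality in \eqref{eq:K} implies that
\[
|K(z/w)|\le n\max(1,|z|)^{n-1}e^{-Nd(z,w)^2/8},\qquad z\in\C,\ w\in\T.
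\]
Using this in \eqref{eq:diag}, we get \eqref{eq:pair} with $d(\alpha_k,\omega^k)$ in place of $|\alpha_k-\omega^k|$, and $M(P_n)$ in place of $|a_n|$. If $d(z,w)\le1/2$, then $|z|\le2$ and $|z-w|\le2d(z,w)$. So for bounded continuous $\phi$ and $\eta>0$ there is $C$ with $|\phi(z)-\phi(w)|\le\eta+Cd(z,w)^2$ for all $z\in\C$ and $w\in\T$, and we conclude as before. \hfill$\square$

\medskip
\noindent{\em Proof of Theorem \ref{rate}.}
Let $m_{a,r}(f)$ be the mean of $f$ over the circle $|z-a|=r$, and let $u_{a,r}(z):=\log\max(r,|z-a|)$. By Jensen's formula, $u_{a,r}(z)=m_{a,r}(\log|z-\cdot|)$, so that $m_{b,s}(u_{a,r})=m_{a,r}(u_{b,s})$ by Fubini's theorem. If $f$ is Lipschitz, with $f(z)\to0$ and $|\nabla f(z)|=O(|z|^{-2})$ at infinity, then polar coordinates about $a$ give
\begin{equation}\label{eq:polar}
\frac1{2\pi}\iint\nabla f\cdot\nabla u_{a,r}\,dx\,dy=\frac1{2\pi}\int_0^{2\pi}\!\!\int_r^\infty\frac{\partial}{\partial s}f(a+se^{it})\,ds\,dt=-m_{a,r}(f).
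\end{equation}
Take $r=1/n$, and set
\[
\Lambda:=\frac1n\sum_{k=1}^n m_{\alpha_k,r}-m_{0,1},\qquad u:=\frac1n\sum_{k=1}^n u_{\alpha_k,r}-u_{0,1}.
\]
Then \eqref{eq:polar} yields $\Lambda(f)=-\frac1{2\pi}\iint\nabla f\cdot\nabla u\,dx\,dy$. This applies to $f=\phi$, and also to $f=u$, because $u(z)=\frac1n\sum_k\log|1-\alpha_k/z|$ for large $|z|$. As $\iint|\nabla\phi|^2\,dx\,dy\le\pi R^2A^2$, the Cauchy--Schwarz inequality shows that
\[
\Lambda(\phi)^2\le-\tfrac12A^2R^2\,\Lambda(u).
\]
The function $u_{0,1}$ vanishes on $\T$ and has Lipschitz constant $1$. Moreover, Jensen's formula gives $m_{\alpha_j,r}(u_{\alpha_k,r})\ge\log\max(r,|\alpha_j-\alpha_k|)$, while $\prod_{j\ne k}|\alpha_j-\alpha_k|\ge|a_n|^{-2n}$ by the discriminant bound. Hence
\begin{align*}
-\Lambda(u)&=\frac2n\sum_k m_{\alpha_k,r}(u_{0,1})-\frac1{n^2}\sum_{j,k}m_{\alpha_j,r}(u_{\alpha_k,r})\\
&\le\frac2n\sum_k\log\max(1,|\alpha_k|)+2r+\frac2n\log|a_n|+\frac1n\log\frac1r
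=\frac{2\log M(P_n)+\log n+2}{n}.
\end{align*}
Let $L:=\log\max(n,M(P_n))$. Since $L\ge\log2>2/3$, the last expression is at most $6L/n$, and so $|\Lambda(\phi)|\le AR\sqrt{3L/n}$. Finally, $\Lambda(\phi)$ differs from $\int\phi\,d\tau_n-\int\phi\,d\mu$ by at most $Ar=A/n\le A\sqrt{L/n}$. \hfill$\square$

\end{document}
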